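\documentclass[a4paper,12pt]{amsart}

\def\d{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\tE{\tilde{\mathcal{E}}}
\def\T{\mathcal{T}}
\def\Y{\mathcal{Y}}
\def\oM{\overline{\mathcal{M}}}
\def\oB{\overline{\mathcal{B}}}
\def\oH{\overline{\mathcal{H}}}
\def\br{\mathbf{r}}
\def\bd{\mathbf{d}}
\def\fc{\mathfrak{c}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\des}{des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Completed cycles and strata of differentials]{On double Hurwitz numbers with completed cycles and strata of differentials}
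\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an ELSV-type formula for double Hurwitz numbers with arbitrary completed cycles, in every genus and in every chamber of polynomiality. The integrals are taken over compactified strata of meromorphic differentials, where a completed $(r+1)$-cycle becomes a zero of order $r$. The spaces do not depend on the ramification orders, and within a chamber these orders enter only through the factors $1/(1-x_i\psi_i)$. For one-part numbers the integrals are taken over spaces of differentials with fixed residues. This identifies, for every $r$, the conjectural ``intersection numbers'' of Shadrin, Spitz, and Zvonkine with actual integrals of $\psi$-classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ELSV formula~\cite{ELSV01} explains the polynomiality of single Hurwitz numbers: the ramification orders $\mu_i$ occur in the integrand only through $\prod(1-\mu_i\psi_i)^{-1}$, so the coefficients of the polynomial are intersection numbers. Goulden, Jackson, and Vakil~\cite{GouJacVak05} asked for a similar explanation in the case of double Hurwitz numbers. Shadrin, Spitz, and Zvonkine~\cite{ShaSpiZvo12} extended the question to the completed cycles of~\cite{OkoPan06}. They proved strong piecewise polynomiality for these numbers and wrote down a conjectural integral formula in the one-part case. They showed that its would-be intersection numbers solve the Hirota equations, but they had no candidate for the moduli spaces.

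Several integral formulas have been found since then. First, the $qr$-ELSV formula was proved in~\cite{DunKraPopSha23}, and Do and Lewa\'nski~\cite{DoLew22} specialized it to one-part numbers. There the order of the spin structure and its weights depend on the partition. Second, ordinary double Hurwitz numbers were written as sums of integrals of Chiodo classes in~\cite{BDKLM23}. Third, there are formulas in terms of double ramification cycles~\cite{BurShaSpiZvo15,CavMar14,CavMarRan25}, where the cycle itself depends on the ramification orders. Fourth, Blot~\cite{Blo22} identified the coefficients of the ordinary one-part polynomials with correlators of the quantum KdV hierarchy.

In this paper we show that the spaces to use are the strata of meromorphic differentials. Let $x=(x_0,\dots,x_n)$ list the ramification orders over $0$ and, with a minus sign, those over $\infty$. Let $h^{\br}(x)$ be the genus $g$ Hurwitz number with completed cycles of lengths $r_1+1,\dots,r_s+1$. Our main result, Theorem~\ref{thm:main}, says that in any chamber $\fc$
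\begin{equation}\label{eq:intro}
h^{\br}(x)=\frac{1}{r_1!\cdots r_s!}\sum_{k=0}^g B_{2k}(\tfrac12)\int_{\oB(\br,n,2k)}\frac{\Theta_\fc}{(1-x_1\psi_1)\cdots(1-x_n\psi_n)} .
\end{equation}
Here $B_{2k}$ is the Bernoulli polynomial, and $\oB(\br,n,2k)$ is the smooth compactification of the space of genus $g-k$ differentials with zeros of orders $r_1,\dots,r_s$, with $n$ simple poles, and with one more pole of order $2k+1$. The class $\Theta_\fc$ is an explicit boundary class that is constant on the chamber. In the one-part case it is the class of the locus where the residues are fixed.

For one-part numbers this gives the formula conjectured in~\cite{ShaSpiZvo12}, with two qualifications. The natural dimensions and degrees are $r$ times smaller than those predicted there, and the space $X_{g,n}$ comes out as a disjoint union over $k$; see Theorem~\ref{thm:gjv} and Remark~\ref{rem:degrees}. We do not address the further prediction of~\cite{GouJacVak05} that for $r=1$ one can use a compactified Picard variety.

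The proof relies on the multi-scale compactification~\cite{BCGGM19,CosMolZac22} and on the formula of Costantini, Sauvaget, and Schmitt~\cite{CosSauSch21} for the top power of a single $\psi$-class. The idea of degenerating to graphs with such integrals at the vertices comes from the theory of leaky Hurwitz numbers~\cite{CavMarRan25,CavMarSch25}; for the operator formalism of that theory see~\cite{HahKra26}. Differentials with fixed residues were studied in genus $0$ by Gendron and Tahar~\cite{GenTah22}. M\"oller and Prado~\cite{MolPra26} relate strata and completed cycles in a different way: they use the $qr$-ELSV formula to evaluate top powers of the tautological class.

\subsection{Organization of the paper}

In Section~\ref{sec:hurwitz} we recall the operator formalism and write a Hurwitz number as a signed sum over certain words. In Section~\ref{sec:strata} we state the facts about strata that we use, and we attach a boundary class to every word.

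Section~\ref{sec:computation} contains the main computation, a closed formula for the integrals of $\psi$-classes against these boundary classes. In Section~\ref{sec:elsv} we deduce Equation~\eqref{eq:intro}. The one-part case is the subject of Section~\ref{sec:gjv}.

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$, $x_I=\sum_{i\in I}x_i$, $z_K=\sum_{k\in K}z_k$, and $Z=z_1+\dots+z_s$. For $\br=(r_1,\dots,r_s)$ we write $\br!=r_1!\cdots r_s!$, and $[z^{\br+1}]$ stands for the coefficient of $z_1^{r_1+1}\cdots z_s^{r_s+1}$.

Let $\zeta(z)=e^{z/2}-e^{-z/2}$. The quotient $\zeta(az)/a$ is understood to be $z$ if $a=0$. We have
\begin{equation}\label{eq:bernoulli}
\frac1{\zeta(z)}=\sum_{k\ge0}B_{2k}(\tfrac12)\frac{z^{2k-1}}{(2k)!}=\frac1z-\frac z{24}+\cdots .
\end{equation}
All intersection theory is over $\C$ and has rational coefficients.

\section{Hurwitz numbers with completed cycles}\label{sec:hurwitz}

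\subsection{Infinite wedge}

We follow the conventions of~\cite{OkoPan06,ShaSpiZvo12}. We identify the space with basis $\underline k$, $k\in\Z+\frac12$, with $\C[t,t^{-1}]$ by $\underline k=t^{-k-1/2}$. The vacuum $|0\rangle$ is then $1\wedge t\wedge t^2\wedge\cdots$. Let $E_{ij}$ be the normally ordered matrix units acting on the charge zero wedge space. An operator $X$ on $\C[t,t^{-1}]$ with finitely many non-zero diagonals gives an operator $\hat X=\sum X_{ij}E_{ij}$. The difference $[\hat X,\hat X']-\widehat{[X,X']}$ is a scalar, and $\hat X|0\rangle=0$ if $X$ preserves $\C[t]$.

We use the operators
\[
\tE_a(z)=\sum_k e^{z(k-a/2)}E_{k-a,k},\qquad \E_a(z)=\tE_a(z)+\frac{\delta_{a,0}}{\zeta(z)},
\]
and $\alpha_a=\E_a(0)=\widehat{t^a}$ for $a\ne0$. They satisfy $[\alpha_a,\alpha_b]=a\delta_{a+b,0}$ and
\begin{equation}\label{eq:comm}
[\E_a(z),\E_b(z')]=\zeta(az'-bz)\,\E_{a+b}(z+z').
\end{equation}
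The operator $\E_a(z)$ kills the vacuum if $a>0$ and the covacuum if $a<0$. For $N>0$ the boson-fermion correspondence~\cite{MiwJimDat00} gives
\begin{equation}\label{eq:boson}
\E_{-N}(z)=\frac1{\zeta(z)}\sum_{\nu\ge1}\frac1{\nu!}\sum_{\substack{a_1+\dots+a_\nu=N\\ a_j\ne0}}\ \prod_{j=1}^\nu\frac{\zeta(a_jz)}{a_j}\ {:}\alpha_{-a_1}\cdots\alpha_{-a_\nu}{:}\ ,
\end{equation}
where the normal ordering puts positive indices on the right. Finally, the vectors $E_{ij}|0\rangle$ with $i>0>j$ are orthonormal, so for $b>0$
\begin{equation}\label{eq:twopoint}
\langle\alpha_b\hat X\rangle=\sum_{j=0}^{b-1}[t^{j-b}]\,Xt^j .
\end{equation}

\subsection{Hurwitz numbers}

Fix $n\ge l\ge1$ and $s\ge1$. Let $x_0,\dots,x_n$ be integers with sum zero, such that $x_1,\dots,x_l$ are positive and the others are negative. The positive ones form the ramification profile over $0$, and the absolute values of the negative ones form the profile over $\infty$. Let $r_1,\dots,r_s\ge0$ and $g\ge0$ be integers with $\sum r_k=2g-1+n$.

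\begin{definition}
The double Hurwitz number with completed cycles $\overline{(r_1+1)},\dots,\overline{(r_s+1)}$ is
\begin{equation}\label{eq:def}
h^{\br}(x)=\frac{[z^{\br+1}]\big\langle\alpha_{x_1}\cdots\alpha_{x_l}\,\tE_0(z_1)\cdots\tE_0(z_s)\,\alpha_{x_{l+1}}\cdots\alpha_{x_n}\alpha_{x_0}\big\rangle}{|x_0x_1\cdots x_n|}.
\end{equation}
\end{definition}

This is the normalization of~\cite{ShaSpiZvo12}. A \emph{chamber} is a connected component of the complement of the hyperplanes $x_I=0$, $\emptyset\ne I\subset[n]$. Inside a chamber all coverings are connected.

\subsection{A sum over words}

Consider $n+s$ letters, ordered in the same way as the operators in Equation~\eqref{eq:def}:
\[
p_1<\dots<p_l<q_1<\dots<q_s<p_{l+1}<\dots<p_n .
\]
We call the letters $p_i$ \emph{poles} and the letters $q_k$ \emph{zeros}.

\begin{definition}
A \emph{word} $w=w_1\cdots w_{n+s}$ is a permutation of the letters that begins with a pole and ends with a zero. Let $K(i)$ be the set of indices of the zeros that come after $p_i$ in $w$, and let $I(k)$ be the set of indices of the poles that come before $q_k$. The \emph{weight} of $w$ is
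\begin{equation}\label{eq:weight}
W_w=\prod_{i=1}^n\zeta(x_i\,z_{K(i)})\prod_{k=1}^s\zeta(x_{I(k)}\,z_k).
\end{equation}
\end{definition}

\begin{definition}
Let $e_j$ be the sum of the $x_i$ over the poles $p_i$ among $w_1,\dots,w_j$. The word $w$ is \emph{admissible} for a chamber $\fc$ if, for $x\in\fc$ and $1\le j<n+s$, we have $w_j<w_{j+1}$ exactly when $e_j>0$. We denote the set of admissible words by $A(\fc)$, and the number of $j$ with $w_j>w_{j+1}$ by $\des(w)$.
\end{definition}

The next statement is a variant of the algorithm of~\cite{Joh15,ShaSpiZvo12}.

\begin{proposition}\label{prop:words}
For $x\in\fc$ we have
\begin{equation}\label{eq:words}
h^{\br}(x)=\frac1{|x_0\cdots x_n|}\sum_{w\in A(\fc)}(-1)^{\des(w)}\,[z^{\br+1}]\frac{W_w}{\zeta(Z)} .
\end{equation}
\end{proposition}

\begin{proof}
We keep track of one distinguished operator $U=\E_{-e}(z_K)$ in the vacuum expectation value, starting with $U=\alpha_{x_0}$. If $e>0$, we commute $U$ all the way to the left, where it kills the covacuum. The result is a sum over the operators $O$ to the left of $U$, in which $U$ is removed and $O$ is replaced by $[O,U]$. If $e<0$, we commute $U$ to the right and obtain the same sum over the operators to the right of $U$, with a minus sign. By Equation~\eqref{eq:comm},
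\begin{align*}
[\alpha_{x_i},\E_{-e}(z_K)]&=\zeta(x_iz_K)\,\E_{x_i-e}(z_K),\\
[\tE_0(z_k),\E_{-e}(z_K)]&=\zeta(ez_k)\,\E_{-e}(z_K+z_k).
\end{align*}
We take the new $\E$-operator as the distinguished one and repeat.

At each step $e$ is the sum of the $x_i$ that have not been absorbed yet. Since $x$ lies in a chamber, the process stops exactly when the last pole is absorbed. If some $\tE_0(z_k)$ is left at that moment, the term vanishes, because all remaining operators are diagonal and $\tE_0(z_k)|0\rangle=0$. A term in which a pole is absorbed first vanishes too. Indeed, $[\alpha_{x_i},\alpha_{x_0}]=0$ for $n>1$, and for $n=1$ all zeros are left.

In each remaining term the letters are absorbed in the order $w_{n+s},\dots,w_1$ for some word $w$, and $e=e_j$ just before $w_j$ is absorbed. Thus the words that occur are the admissible ones, and the moves to the right correspond to descents. The $\zeta$-factors multiply to $W_w$, and $\langle\E_0(Z)\rangle=1/\zeta(Z)$.
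\end{proof}

\section{Strata of differentials}\label{sec:strata}

In this section and the next one we fix $n,s\ge1$, $m\ge0$, and $r_1,\dots,r_s\ge0$ such that
\[
r_1+\dots+r_s=2\gamma-1+n+m
\]
for an integer $\gamma\ge0$. We consider smooth curves of genus $\gamma$ with distinct marked points $q_1,\dots,q_s,p_0,\dots,p_n$ and a meromorphic differential $\omega$, taken up to a constant factor, with divisor
\[
r_1q_1+\dots+r_sq_s-p_1-\dots-p_n-(m+1)p_0 .
\]

\begin{notation}
We denote by $\oB=\oB(\br,n,m)$ the multi-scale compactification of this space~\cite{BCGGM19}, with the smooth stack structure used in~\cite{CosMolZac22}. It is a smooth proper Deligne-Mumford stack of dimension $2\gamma-2+n+s$ with a morphism $\pi\colon\oB\to\oM_{\gamma,n+s+1}$. By $\psi_i$ we denote the pull-back of the cotangent class at $p_i$.
\end{notation}

\subsection{The boundary}\label{sec:boundary}

We recall the description of the boundary from~\cite{BCGGM19,CosMolZac22}. A point of $\oB$ is a stable curve whose components are arranged in levels, which we number $1,\dots,L$ from the top. Each component carries a non-zero meromorphic differential that has the prescribed orders at the marked points and no other zeros or poles outside the nodes. The differentials of one level are taken up to a common factor. At a node $\varepsilon$ between different levels there is a zero of order $\kappa_\varepsilon-1\ge0$ on the upper branch and a pole of order $\kappa_\varepsilon+1$ on the lower one. The other nodes are called horizontal. A point also includes a class of prong-matchings, for which there are finitely many choices.

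For a curve without horizontal nodes there is just one more constraint, the \emph{global residue condition}. Take a connected component of the part of the curve above some level. If it contains no marked pole, then the residues at the nodes where it meets that level must add up to zero.

A \emph{level graph} $\Gamma$ is a dual graph without horizontal edges, together with its levels and the numbers $\kappa_\varepsilon$. Let $D_\Gamma$ be the closure of the corresponding locus. Let $\ell_j$ be the least common multiple of the $\kappa_\varepsilon$ over the edges that cross the passage from level $j$ to level $j+1$. We put $\ell_\Gamma=\prod_j\ell_j$ and $K_\Gamma=\prod_\varepsilon\kappa_\varepsilon$. We use the following three facts.

\begin{enumerate}
\item[(B1)] The boundary is a normal crossing divisor. Near any point it has one branch $t_j=0$ for each level passage and one branch for each horizontal node. The branch $t_j=0$ belongs to the divisor of the two-level graph obtained by contracting all edges that do not cross the $j$-th passage.
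\item[(B2)] Near a marked point of level $j$, the universal differential equals $t_1^{\ell_1}\cdots t_{j-1}^{\ell_{j-1}}$ times a family of differentials whose leading coefficient at this point is invertible.
\item[(B3)] Let $P_\Gamma$ be the product, over the levels of $\Gamma$, of the projectivized spaces of differentials that satisfy the global residue condition. The open part of $D_\Gamma$ has degree $K_\Gamma/\ell_\Gamma$ over $P_\Gamma/\Aut\Gamma$.
\end{enumerate}

In (B3), $K_\Gamma$ is the number of prong-matchings and $\ell_\Gamma$ is the index of the simple twist group in the level rotation group.

\subsection{The top power of one $\psi$-class}

Let $\oH_g(\cdot)$ denote the closure of a projectivized stratum in the moduli space of stable pointed curves.

\begin{lemma}\label{lem:vertex}
Let $a_1,\dots,a_\nu$ be integers, not all positive, with sum $d+1$, where $d=2g-2+\nu\ge0$. Let $\psi$ be the cotangent class at the last marked point. Then
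\begin{equation}\label{eq:vertex}
\int_{\oH_g(a_1-1,\dots,a_\nu-1,-1)}\psi^d=\Res_{z=0}\ \frac{dz}{\zeta(z)^{d+3}}\prod_{j=1}^\nu\frac{\zeta(a_jz)}{a_j}.
\end{equation}
\end{lemma}

\begin{proof}
This is a special case of the results of~\cite{CosSauSch21}. Let $S(z)=\zeta(z)/z$. For integers $c_1,\dots,c_N$ with sum $2g-2+N$, let $\mathrm{DR}_g(c)$ be the double ramification cycle of $\omega_{\log}(-\sum c_ip_i)$. Then~\cite[Theorem~1.1]{CosSauSch21} gives
\[
\int_{\mathrm{DR}_g(c)}\psi_1^{2g-3+N}=[z^{2g}]\exp\left(\frac{c_1zS'(z)}{S(z)}\right)\frac{\prod_{i>1}S(c_iz)}{S(z)^{2g+N}} .
\]
For $c=(0,a_1,\dots,a_\nu)$ this is the right hand side of Equation~\eqref{eq:vertex}.

By the formula conjectured in~\cite{FarPan18} and proved in~\cite{HolSch21,BHPSS23}, this cycle is the class of $\oH_g$ plus a combination of cycles indexed by non-trivial star graphs. Each of these is the image of a product of strata, in which one factor carries all the poles and the others are holomorphic strata of positive dimension. The class $\psi$ comes from the first factor, whose dimension is less than $d$. So the star graphs do not contribute.
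\end{proof}

\begin{remark}\label{rem:parity}
For arbitrary $d$ and $\nu$, the residue in Equation~\eqref{eq:vertex} vanishes unless $d+2-\nu$ is even and non-negative, that is, unless $d=2g-2+\nu$ for some $g\ge0$.
\end{remark}

\subsection{The class of a word}

We now regard the letters $p_1,\dots,p_n$ and $q_1,\dots,q_s$ as marked points.

\begin{definition}\label{def:theta}
Let $w$ be a word in which the poles appear in the order $p_{i_1},\dots,p_{i_n}$. For $1\le j<n$ put $\Delta_j(w)=\sum\ell_\Gamma[D_\Gamma]$. The sum is taken over the two-level graphs in which all letters that come before $p_{i_{j+1}}$ in $w$ lie on the upper level, and $p_{i_{j+1}},\dots,p_{i_n}$ lie on the lower level. We define
\[
\Theta_w=\Delta_1(w)\cdots\Delta_{n-1}(w).
\]
For a chamber $\fc$ we define
\[
\Theta_\fc=(-1)^{n-l}\sum_{w\in A(\fc)}(-1)^{\des(w)}\Theta_w .
\]
\end{definition}

\subsection{Differentials with fixed residues}

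Choose a general vector $\rho\in(\C^*)^n$. Let $\Y(\br,n,m)\subset\oB(\br,n,m)$ be the closure of the locus of differentials on smooth curves whose residues at $p_1,\dots,p_n$ are proportional to $\rho_1,\dots,\rho_n$.

\begin{lemma}\label{lem:residues}
The stack $\Y(\br,n,m)$ is smooth and proper of dimension $2\gamma-1+s$. Its class is $\Theta_w$ for $w=p_1\cdots p_nq_1\cdots q_s$.
\end{lemma}

\begin{proof}
The residues $y_i=\Res_{p_i}\omega$ define a map from the open stratum to the torus $(\C^*)^n/\C^*$. Let $\Pi$ be the permutohedral compactification of this torus. It is covered by affine spaces with coordinates $y_{i_2}/y_{i_1},\dots,y_{i_n}/y_{i_{n-1}}$, one for each ordering of $[n]$. In such a chart, the $j$-th coordinate is an equation of the toric divisor $\Pi_I$ with $I=\{i_1,\dots,i_j\}$.

Near a point of $\oB$, order the poles from top to bottom, in any way within a level. By (B2), the function $y_{i_{j+1}}/y_{i_j}$ is a unit times the product of the $t_a^{\ell_a}$ over the passages between $p_{i_j}$ and $p_{i_{j+1}}$. Hence the map extends to a morphism $\oB\to\Pi$. Moreover, $\Pi_I$ pulls back to $\sum\ell_\Gamma[D_\Gamma]$, summed over the two-level graphs in which $p_i$, $i\in[n]$, is on the upper level exactly when $i\in I$. So $\Theta_w$ is the pull-back of $\Pi_{[1]}\cdots\Pi_{[n-1]}$, which is the class of a point. A general fibre of $\oB\to\Pi$ is smooth, has codimension $n-1$, and has no component in the boundary. It is therefore $\Y(\br,n,m)$.
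\end{proof}

\section{Computation of intersection numbers}\label{sec:computation}

In this section we prove the following identity of polynomials in $x_1,\dots,x_n$.

\begin{theorem}\label{thm:integral}
For every word $w$ we have
\begin{equation}\label{eq:integral}
\int_{\oB(\br,n,m)}\frac{\Theta_w}{\prod_{i=1}^n(1-x_i\psi_i)}=\frac{\br!}{m!}\cdot\frac{[z^{\br+1}]\,Z^{m-1}W_w}{x_{[n]}\,x_1\cdots x_n}.
\end{equation}
\end{theorem}

The first letter of $w$ contributes a factor $\zeta(x_iZ)$ to $W_w$, so $Z^{m-1}W_w$ is a power series for $m=0$ as well. The statement does not involve the order of the letters. We may therefore renumber the poles and assume throughout the section that they appear in $w$ as $p_1,\dots,p_n$.

\subsection{Degeneration}

Let $\mathcal G(w)$ be the set of level graphs with the following properties.
\begin{itemize}
\item There are $n$ levels. Level $j$ consists of a single vertex $v_j$, and $v_j$ carries $p_j$.
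\item The vertex $v_1$ carries $p_0$, and every other vertex has an edge going up.
\item If $q_k$ comes before $p_j$ in $w$, then it lies on one of $v_1,\dots,v_{j-1}$.
\end{itemize}
For $\Gamma\in\mathcal G(w)$, let $\oH_{v_j}$ be the closed stratum determined by the vertex $v_j$.

\begin{proposition}\label{prop:degeneration}
We have
\begin{equation}\label{eq:degeneration}
\int_{\oB}\Theta_w\prod_{i=1}^n\psi_i^{d_i}=\sum_{\Gamma\in\mathcal G(w)}\frac{K_\Gamma}{|\Aut\Gamma|}\prod_{j=1}^n\int_{\oH_{v_j}}\psi_j^{d_j}.
\end{equation}
\end{proposition}

\begin{proof}
The graphs in $\Delta_j(w)$ have exactly $j$ of the poles $p_1,\dots,p_n$ on the upper level, so different $\Delta_j(w)$ have no common components. By (B1) we get $\Theta_w=\sum\ell_\Gamma[D_\Gamma]$. Here $\Gamma$ runs over the level graphs with $n$ levels such that $p_j$ lies on level $j$, and every zero that comes before $p_j$ in $w$ lies above level $j$. We claim that $\pi_*[D_\Gamma]=0$ unless $\Gamma\in\mathcal G(w)$.

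Suppose that some vertex has no poles, either at marked points or at nodes. Its level contains another vertex, the one that carries $p_j$. The differential on the first vertex has no residues, so it does not enter the global residue condition. It can be rescaled while the rest of its level is kept fixed. Thus the fibres of $\pi$ on $D_\Gamma$ have positive dimension, and $\pi_*[D_\Gamma]=0$.

Suppose now that every vertex has a pole. Take a connected component of the part of $\Gamma$ above some level. A highest vertex of this component has no edges going up, so it carries a marked pole. Therefore the global residue condition is empty. If some level has two vertices, we can again rescale one of them, and $\pi_*[D_\Gamma]=0$.

We are left with graphs that have one vertex on each level. By the residue theorem, $p_j$ cannot be the only pole of $v_j$. So $v_1$ carries $p_0$, and each of the other vertices has an edge going up. This proves the claim.

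For $\Gamma\in\mathcal G(w)$, the space $P_\Gamma$ is the product of the open strata of the vertices. By (B3), $\pi_*(\ell_\Gamma[D_\Gamma])$ is $K_\Gamma/|\Aut\Gamma|$ times the push-forward of $\prod_j[\oH_{v_j}]$ under the gluing map. The projection formula completes the proof.
\end{proof}

\subsection{Operators}

For $d\ge0$ we define
\begin{align*}
\T_d&=\Res_{z=0}\ \frac{\E_{-d-1}(z)}{\zeta(z)^{d+2}}\,dz,\\
\T_d^{m}&=\Res_{z=0}\ \frac{\zeta(mz)}m\cdot\frac{\E_{-d-1-m}(z)}{\zeta(z)^{d+2}}\,dz .
\end{align*}
Let $\d=d/dt$. Put $f_m=t^{-m}/m$ for $m>0$ and $f_0=-\log t$, so that $\d f_m=-t^{-m-1}$ in both cases.

\begin{lemma}\label{lem:onebody}
We have
\[
\sum_{d\ge0}x^{d+1}\T_d=\widehat{e^{-x\d}-1},\qquad \sum_{d\ge0}x^{d+1}\T^m_d=\widehat{[e^{-x\d},f_m]} .
\]
In particular, $\T_d|0\rangle=0$.
\end{lemma}

\begin{proof}
The substitution $u=e^z-1$ gives
\[
\Res_{z=0}\ \frac{e^{yz}\,dz}{\zeta(z)^{d+2}}=[u^{d+1}](1+u)^{y+d/2}=\binom{y+d/2}{d+1}.
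\]
Hence $\T_d$ comes from the operator $t^{-j}\mapsto\binom{j+d}{d+1}t^{-j-d-1}$. This operator is $(-\d)^{d+1}/(d+1)!$, and it preserves $\C[t]$. In the same way, $\T_d^m$ comes from
\[
t^{-j}\mapsto\frac1m\left(\binom{j+m+d}{d+1}-\binom{j+d}{d+1}\right)t^{-j-m-d-1},
\]
which is the commutator of $(-\d)^{d+1}/(d+1)!$ with $f_m$. For $m=0$ the difference quotient becomes the derivative in $j$, and this gives the commutator with $-\log t$.
\end{proof}

\begin{proposition}\label{prop:vev}
Put $O(p_1)=\T^m_{d_1}$, $O(p_i)=\T_{d_i}$ for $i>1$, and $O(q_k)=\alpha_{r_k+1}/(r_k+1)$. Then
\begin{equation}\label{eq:vev}
\int_{\oB}\Theta_w\prod_{i=1}^n\psi_i^{d_i}=\big\langle O(w_{n+s})\cdots O(w_2)O(w_1)\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Expand each $O(p_j)$ by Equation~\eqref{eq:boson}, and regard a monomial in this expansion as a vertex $v_j$. For $a>0$, a factor $\alpha_{-a}$ stands for a zero of order $a-1$ on $v_j$, and a factor $\alpha_a$ stands for a pole of order $a+1$. The factor $\zeta(mz)/m$ in $\T^m_{d_1}$ stands for the point $p_0$.

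Since $O(p_1)$ is applied to the vacuum, only its monomials without annihilation operators survive. For $j>1$ such monomials have coefficient zero, because $\T_{d_j}|0\rangle=0$. So every vertex has a pole other than $p_j$. By Lemma~\ref{lem:vertex} and Remark~\ref{rem:parity}, the coefficient of its monomial is $\int_{\oH_{v_j}}\psi_j^{d_j}$, apart from the symmetry factor $1/\nu!$. The genus of $v_j$ is the one for which $\dim\oH_{v_j}=d_j$.

Now apply Wick's rule. Every $\alpha_{-a}$ is paired with an $\alpha_a$ that belongs to a later letter of $w$. If this letter is a pole, we get an edge with $\kappa_\varepsilon=a$ and a factor $a$. If it is $q_k$, we get the marked point $q_k$ and a factor $1$. The resulting graphs are those of $\mathcal G(w)$; they are connected, and their genus is $\gamma$ because the orders at the marked points add up to $2\gamma-2$. The symmetry factors combine to $1/|\Aut\Gamma|$. We obtain the right hand side of Equation~\eqref{eq:degeneration}.
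\end{proof}

\subsection{Proof of Theorem~\ref{thm:integral}}

We multiply Equation~\eqref{eq:vev} by $\prod x_i^{d_i+1}$ and sum over all $d_i$. By Lemma~\ref{lem:onebody}, the letter $p_1$ now acts through $[e^{-x_1\d},f_m]$. Any other pole $p_i$ acts through $e^{-x_i\d}-1$, and a zero $q_k$ acts through $t^{r_k+1}/(r_k+1)$.

All these operators except the first kill the vacuum. If $\hat X'|0\rangle=0$, then
\[
\hat X'(\hat X+c)|0\rangle=\big(\widehat{[X',X]}+c'\big)|0\rangle
\]
for some scalar $c'$. So after any initial segment of $w$ the state is $\hat X|0\rangle$ plus a multiple of the vacuum, where $X$ is a nested commutator. It has the form
\[
X=\varphi\big(t-\tfrac{e}{2}\big)\exp(-e\d),\qquad \varphi\in\C[t,t^{-1}][[x_1,\dots,x_n]],
\]
where $e$ is the sum of the $x_i$ read so far. Indeed, after the first letter
\[
\varphi=f_m\big(t-\tfrac{x_1}2\big)-f_m\big(t+\tfrac{x_1}2\big)=\frac{\zeta(x_1\d)}{\d}\,t^{-m-1}.
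\]
A pole $p_i$ replaces $\varphi$ by $\zeta(-x_i\d)\varphi$. A zero $q_k$ multiplies $\varphi$ by
\begin{equation}\label{eq:zero}
\frac{(t+e/2)^{r_k+1}-(t-e/2)^{r_k+1}}{r_k+1}=r_k!\,[z_k^{r_k+1}]\,\zeta(ez_k)\exp(z_kt),
\end{equation}
and here $e=x_{I(k)}$.

Write $\Res$ for the coefficient of $t^{-1}$. It vanishes on derivatives, so it is invariant under shifts of $t$. The last letter of $w$ is a zero, and when we reach it we have $e=x_{[n]}$. By Equation~\eqref{eq:twopoint},
\begin{align*}
\langle\alpha_b\hat X\rangle&=\Res\ \varphi\big(t-\tfrac e2\big)\sum_{j=0}^{b-1}t^{b-1-j}(t-e)^j\\
&=\frac1e\Res\ \varphi(t)\Big(\big(t+\tfrac e2\big)^b-\big(t-\tfrac e2\big)^b\Big).
\end{align*}
Thus the vacuum expectation value equals $\Res\varphi/x_{[n]}$, where $\varphi$ is the series obtained after the whole word has been read.

To compute this residue, we insert the right hand side of Equation~\eqref{eq:zero} for every zero and read the word backwards. When we reach a pole $p_i$, the exponentials collected so far give $\exp(z_{K(i)}t)$. For $i>1$, integration by parts yields
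\[
\Res\ \exp(z_{K(i)}t)\,\zeta(-x_i\d)\varphi=\zeta(x_iz_{K(i)})\Res\ \exp(z_{K(i)}t)\,\varphi .
\]
For the first letter we get
\[
\Res\ \exp(Zt)\,\frac{\zeta(x_1\d)}{\d}\,t^{-m-1}=\frac{\zeta(x_1Z)}Z\cdot\frac{Z^m}{m!}.
\]
Altogether, $\Res\varphi=(\br!/m!)\,[z^{\br+1}]\,Z^{m-1}W_w$. Dividing by $x_{[n]}\,x_1\cdots x_n$, we obtain Equation~\eqref{eq:integral}. \qed

\section{An ELSV-type formula}\label{sec:elsv}

\subsection{The formula}

We return to the setting of Section~\ref{sec:hurwitz}, so that $\sum r_k=2g-1+n$. The space $\oB(\br,n,2k)$ then parametrizes curves of genus $g-k$.

\begin{theorem}\label{thm:main}
For every chamber $\fc$ and every integer point $x\in\fc$ we have
\[
h^{\br}(x)=\frac1{\br!}\sum_{k=0}^gB_{2k}(\tfrac12)\int_{\oB(\br,n,2k)}\frac{\Theta_\fc}{\prod_{i=1}^n(1-x_i\psi_i)} .
\]
\end{theorem}

\begin{proof}
Substitute the expansion~\eqref{eq:bernoulli} of $1/\zeta(Z)$ into Equation~\eqref{eq:words}. The weight $W_w$ has order at least $n+s$ in $z_1,\dots,z_s$, and we extract a coefficient of degree $2g-1+n+s$. So only the terms with $k\le g$ contribute. We also have
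\[
|x_0\cdots x_n|=(-1)^{n-l}\,x_{[n]}\,x_1\cdots x_n .
\]
It remains to apply Theorem~\ref{thm:integral} with $m=2k$ to each term.
\end{proof}

\subsection{Piecewise polynomiality}

The class $\Theta_\fc$ on $\oB(\br,n,2k)$ has dimension $2g-1+s-2k$. The $k$-th summand in Theorem~\ref{thm:main} is therefore a homogeneous polynomial of this degree. This gives a geometric reason for the structure found in~\cite[Section~6]{ShaSpiZvo12}: in each chamber $h^{\br}$ is a polynomial whose components have degrees $2g-1+s,\ 2g-3+s,\ \dots,\ s-1$. The lowest component comes from differentials of genus $0$. Every coefficient of every chamber polynomial is a single intersection number times an explicit constant.

When $x$ crosses a wall $x_I=0$,  the spaces and the $\psi$-classes stay the same. The only words that can enter or leave $A(\fc)$ are those with an initial segment whose set of poles is $\{p_i\}_{i\in I}$. Hence the jump of $\Theta_\fc$ is supported on the divisors where these poles lie above the remaining ones among $p_1,\dots,p_n$.

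\begin{remark}
The class $\Theta_\fc$ depends on the numbering of the parts and of the completed cycles, and in general it is a sum with signs. We claim neither that it is effective nor that it is the only class with the required integrals.
\end{remark}

\subsection{Example: two parts over each point}

Let $g=0$, $\br=(1,1)$, $n=3$, and $l=2$. Take the chamber $x_1+x_3>0>x_2+x_3$, in which $x_1$ is the largest part. The admissible words that begin with $p_3$ come in pairs that differ by the exchange of adjacent letters $p_1$ and $p_2$, and their contributions cancel. By Theorem~\ref{thm:integral}, only three other words contribute. The word $p_2p_3p_1q_1q_2$ gives $2(x_1+x_2+x_3)$, and each of $p_2p_3q_1p_1q_2$ and $p_2p_3q_2p_1q_1$ gives $-(x_2+x_3)$. The total is $2x_1$, in agreement with the value $2\max|x_i|$ from~\cite{GouJacVak05}.

\section{The analogue of the GJV-formula}\label{sec:gjv}

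\subsection{One-part numbers}

Let $x=(-|\mu|,\mu_1,\dots,\mu_n)$ for a partition $\mu$. All partial sums $e_j$ are positive, so the only admissible word is $p_1\cdots p_nq_1\cdots q_s$. Theorem~\ref{thm:main} and Lemma~\ref{lem:residues} give the following.

\begin{corollary}\label{cor:onepart}
The one-part double Hurwitz numbers with completed cycles are
\begin{equation}\label{eq:onepart}
h^{\br}(-|\mu|,\mu)=\frac1{\br!}\sum_{k=0}^gB_{2k}(\tfrac12)\int_{\Y(\br,n,2k)}\frac1{\prod_{i=1}^n(1-\mu_i\psi_i)} .
\end{equation}
\end{corollary}

\subsection{The spaces $X_{g,n}$}

Fix $r\ge1$, and let $s=(2g-1+n)/r$ be an integer. As in~\cite{ShaSpiZvo12}, we denote by $h_{g,|\mu|,\mu}$ the one-part number with $s$ completed $(r+1)$-cycles.

Let $\Y_k=\Y((r,\dots,r,0),n,2k)$. Its differentials have $s$ zeros of order $r$ and one marked regular point. The group $G=S_r\wr S_s$, of order $s!\,(r!)^s$, acts on $\Y_k$ through $S_s$ by relabelling the zeros. The Bernoulli numbers in Equation~\eqref{eq:onepart} are themselves integrals. Namely, by~\cite{FabPan00} and the string equation,
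\begin{equation}\label{eq:lambda}
(-1)^k(2k)!\int_{\oM_{k,3}}\lambda_k\,\psi^{2k}=B_{2k}(\tfrac12),
\end{equation}
where $\psi$ is the cotangent class at one of the three points.

\begin{definition}
We put
\[
X_{g,n}=\bigsqcup_{k=0}^g\,[\Y_k/G]\times\oM_{k,3}.
\]
Its virtual fundamental class is $\lambda_k$ times the fundamental class on the $k$-th piece, and has pure dimension $2g+s$. Let $\Psi_i$ be the pull-back of $\psi_i$ from the first factor, and let $\Lambda_{2j}$ be the pull-back of $(2j)!\,\psi^{2j}$ from the second one.
\end{definition}

\begin{theorem}\label{thm:gjv}
For every $r\ge1$ we have
\[
h_{g,|\mu|,\mu}=\frac{s!}{|\mu|}\int_{X_{g,n}}\frac{1-\Lambda_2+\Lambda_4-\dots+(-1)^g\Lambda_{2g}}{(1-\mu_1\Psi_1)\cdots(1-\mu_n\Psi_n)} .
\]
In particular, the numbers introduced in~\cite[Section~7]{ShaSpiZvo12} are
\[
\big\langle\Lambda_{2k}\,\tau_{d_1}\cdots\tau_{d_n}\big\rangle_g=\frac{|B_{2k}(\frac12)|}{s!\,(r!)^s}\int_{\Y_k}\psi_1^{d_1}\cdots\psi_n^{d_n}.
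\]
\end{theorem}

\begin{proof}
The completed $1$-cycle acts as multiplication by the degree. So the left hand side of Equation~\eqref{eq:onepart} for $\br=(r,\dots,r,0)$ is $|\mu|\,h_{g,|\mu|,\mu}$. On the $k$-th piece of $X_{g,n}$ only $\Lambda_{2k}$ contributes, for dimension reasons. Equation~\eqref{eq:lambda} now gives the first formula. The second one follows by comparing the coefficients of $\mu_1^{d_1}\cdots\mu_n^{d_n}$.
\end{proof}

Thus the Hirota equations proved in~\cite[Section~7]{ShaSpiZvo12} are a statement of Witten-Kontsevich type about $\psi$-classes on the spaces of differentials with fixed residues. The operators used there also acquire a geometric meaning. By the proof of Lemma~\ref{lem:onebody}, the leading coefficient of their operator $Y_{d+1}(w)$ is $(d+1)!\,\T_d$, so it adds a new bottom level to a differential.

\begin{remark}\label{rem:degrees}
In~\cite{ShaSpiZvo12} the space is required to have dimension $2g(r+1)+n-1=r(2g+s)$, and the classes $\Psi_i$ and $\Lambda_{2j}$ to have complex degrees $r$ and $2jr$. All these numbers are $r$ times ours. This requirement places no further restriction on the integrals. To meet it, multiply $X_{g,n}$ by a projective space of dimension $(r-1)(2g+s)$ with hyperplane class $H$, and use the classes $H^{r-1}\Psi_i$ and $H^{2j(r-1)}\Lambda_{2j}$.
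\end{remark}

\subsection{A reciprocity law}

For differentials with only simple poles, the orders of the zeros and the powers of the $\psi$-classes play symmetric roles.

\begin{corollary}
Let $\br=(r_1,\dots,r_s)$ and $\bd=(d_1,\dots,d_n)$ be non-negative integer vectors with $\sum r_k=2g-1+n$ and $\sum d_i=2g-1+s$. Then
\[
\bd!\int_{\Y(\br,n,0)}\psi_1^{d_1}\cdots\psi_n^{d_n}=\br!\int_{\Y(\bd,s,0)}\psi_1^{r_1}\cdots\psi_s^{r_s}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:integral}, the left hand side equals
\[
\bd!\,\br!\,[x^{\bd+1}z^{\br+1}]\ \frac{\prod_i\zeta(x_iZ)\prod_k\zeta(x_{[n]}z_k)}{x_{[n]}\,Z}.
\]
This expression is symmetric under the exchange of $(x,\bd)$ and $(z,\br)$.
\end{proof}

\subsection{Example: one completed cycle}

For $\gamma=0$ and $s=1$, Theorem~\ref{thm:integral} says that $\Y((r),n,m)$ consists of $r!/m!$ points. This is the degree found in~\cite{GenTah22}.

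Now let $g=1$, $n=2$, and $\br=(3)$. There are three graphs in Proposition~\ref{prop:degeneration}. In the first, $v_1$ has genus $1$ and there is one edge with $\kappa=3$; it gives $\int\psi_1^2=3\cdot\frac16$. In the second, two rational vertices are joined by two edges with $\kappa=1$; it gives $\int\psi_1\psi_2=\frac12$. In the third, $v_2$ has genus $1$ and there is one edge with $\kappa=1$; it gives $\int\psi_2^2=\frac12$. The space $\Y((3),2,2)$ consists of three points. Hence
\[
h^{(3)}(-|\mu|,\mu)=\frac1{3!}\left(\frac{\mu_1^2+\mu_1\mu_2+\mu_2^2}2-\frac3{12}\right)=\frac{\mu_1^2+\mu_2^2+|\mu|^2-1}{24},
\]
which agrees with the explicit one-part formula of~\cite[Section~4]{ShaSpiZvo12}.

\begin{thebibliography}{00}

\bibitem{BHPSS23} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, R.~Schwarz, Pixton's formula and Abel-Jacobi theory on the Picard stack, Acta Math.~\textbf{230} (2023), 205--319.

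\bibitem{BCGGM19} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, M.~M\"oller, The moduli space of multi-scale differentials, arXiv:1910.13492.

\bibitem{Blo22} X.~Blot, The quantum Witten-Kontsevich series and one-part double Hurwitz numbers, Geom.~Topol.~\textbf{26} (2022).

\bibitem{BDKLM23} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski, E.~Moskovsky, Double Hurwitz numbers: polynomiality, topological recursion and intersection theory, arXiv:2002.00900.

\bibitem{BurShaSpiZvo15} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine, Integrals of $\psi$-classes over double ramification cycles, Amer.~J.~Math.~\textbf{137} (2015), 699--737.

\bibitem{CavMar14} R.~Cavalieri, S.~Marcus, A geometric perspective on the piecewise polynomiality of double Hurwitz numbers, arXiv:1310.4040.

\bibitem{CavMarRan25} R.~Cavalieri, H.~Markwig, D.~Ranganathan, Pluricanonical cycles and tropical covers, Trans.~Amer.~Math.~Soc.~\textbf{378} (2025).

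\bibitem{CavMarSch25} R.~Cavalieri, H.~Markwig, J.~Schmitt, $k$-leaky double Hurwitz descendants, Forum Math.~Sigma~\textbf{13} (2025).

\bibitem{CosMolZac22} M.~Costantini, M.~M\"oller, J.~Zachhuber, The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials, Forum Math.~Pi~\textbf{10} (2022), e16.

\bibitem{CosSauSch21} M.~Costantini, A.~Sauvaget, J.~Schmitt, Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials, arXiv:2112.04238.

\bibitem{DoLew22} N.~Do, D.~Lewa\'nski, On the Goulden-Jackson-Vakil conjecture for double Hurwitz numbers, arXiv:2003.08043.

\bibitem{DunKraPopSha23} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, Loop equations and a proof of Zvonkine's $qr$-ELSV formula, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~(4)~\textbf{56} (2023).

\bibitem{ELSV01} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein, Hurwitz numbers and intersections on moduli spaces of curves, Invent.~Math.~\textbf{146} (2001), 297--327.

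\bibitem{FabPan00} C.~Faber, R.~Pandharipande, Hodge integrals and Gromov-Witten theory, Invent.~Math.~\textbf{139} (2000), 173--199.

\bibitem{FarPan18} G.~Farkas, R.~Pandharipande, The moduli space of twisted canonical divisors (with an appendix by F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine), J.~Inst.~Math.~Jussieu~\textbf{17} (2018), 615--672.

\bibitem{GenTah22} Q.~Gendron, G.~Tahar, Isoresidual fibration and resonance arrangements, Lett.~Math.~Phys.~\textbf{112} (2022).

\bibitem{GouJacVak05} I.~P.~Goulden, D.~M.~Jackson, R.~Vakil, Towards the geometry of double Hurwitz numbers, Adv.~Math.~\textbf{198} (2005), 43--92.

\bibitem{HahKra26} M.~A.~Hahn, R.~Kramer, Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers, arXiv:2603.06094.

\bibitem{HolSch21} D.~Holmes, J.~Schmitt, Infinitesimal structure of the pluricanonical double ramification locus, Compos.~Math.~\textbf{157} (2021), 2280--2337.

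\bibitem{Joh15} P.~Johnson, Double Hurwitz numbers via the infinite wedge, arXiv:1008.3266.

\bibitem{MiwJimDat00} T.~Miwa, M.~Jimbo, E.~Date, Solitons, Cambridge Tracts in Math., 135. Cambridge University Press, Cambridge, 2000.

\bibitem{MolPra26} M.~M\"oller, M.~Prado, KdV for completed Masur-Veech volumes and the ADGZZ large genus conjecture for REL zero, arXiv:2612.23334.

\bibitem{OkoPan06} A.~Okounkov, R.~Pandharipande, Gromov-Witten theory, Hurwitz theory, and completed cycles, Ann.~Math.~(2)~\textbf{163} (2006), 517--560.

\bibitem{ShaSpiZvo12} S.~Shadrin, L.~Spitz, D.~Zvonkine, On double Hurwitz numbers with completed cycles, J.~Lond.~Math.~Soc.~(2)~\textbf{86} (2012), 407--432; arXiv:1103.3120.

\end{thebibliography}

\end{document}
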